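\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=false,pdfborder={0 0 0}}
\setlist[enumerate]{label={\textup{(\arabic*)}},itemsep=1pt,topsep=4pt,leftmargin=34pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\Kb}{K^{\mathrm b}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\soc}{soc}
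\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Irr}{Irr}

\title{Explicit tilting modules for derived-equivalent\\ centralizer matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize
\textbf{Abstract.}
Let $A$ and $B$ be centralizer matrix algebras over an arbitrary field.
Hu, Ma, Zhang and Zhao proved that $A$ and $B$ are derived equivalent
exactly when $B$ is the opposite endomorphism algebra of a tilting
$A$-module of projective dimension at most one. We give a short direct
proof. The tilting module is written down as a direct sum of submodules of
the natural module, and one length count shows that it has no
self-extensions and identifies its endomorphism algebra. The same count
recovers the Li--Xi criterion for derived equivalence.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
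Primary 16E35, 16G10; Secondary 15A27, 16D90.

\smallskip
\noindent\textbf{Keywords.}
centralizer matrix algebra; tilting module; derived equivalence;
gap word; Euler form.
\end{quote}

\section{Introduction}\label{sec:introduction}

Let $R$ be a field, and let $A$ and $B$ be derived-equivalent
finite-dimensional $R$-algebras. Then $B$ is the opposite endomorphism
algebra of a tilting complex over $A$ (see \cite[Theorem~6.4]{Rickard}).
In general this complex cannot be replaced by a tilting module. Deciding
when it can is called the \emph{fixed-source realization problem} in
\cite{HMZZ}.

This note concerns the problem for \emph{centralizer matrix algebras},
that is, for the algebras
$$
 S_n(c,R):=\{a\in M_n(R)\mid ac=ca\},\qquad c\in M_n(R).
$$
Such an algebra has one block for each monic irreducible factor $f$ of the
minimal polynomial of $c$. If $f^{q_1},\ldots,f^{q_s}$ are the distinct
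powers of $f$ among the elementary divisors of $c$, with $q_1<\cdots<q_s$,
then the block has \emph{coefficient algebra} $R[x]/(f^{q_s})$ and
\emph{gap word} $(q_1,q_2-q_1,\ldots,q_s-q_{s-1})$. Two matrices are
\emph{$D$-equivalent} if their blocks can be matched so that the
coefficient algebras are isomorphic and the gap words differ by a
permutation. Li and Xi introduced this relation and showed that it governs
derived equivalence (see \cite[Theorem~1.1]{LiXi}). Hu, Ma, Zhang and Zhao
then showed that one tilting module always suffices
(see \cite[Theorem~1.1]{HMZZ}). Our purpose is to give a short proof of
the combined statement.

\begin{theorem}[Theorem~\ref{thm:global}]\label{thm:intro-global}
For $A=S_n(c,R)$ and $B=S_m(d,R)$, the three conditions below are
equivalent.
\begin{enumerate}
\item There is an $R$-linear derived equivalence between $A$ and $B$.
\item The matrices $c$ and $d$ are $D$-equivalent.
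\item $B\simeq\End_A(T)^{\op}$ for some tilting left $A$-module $T$.
\end{enumerate}
When $B$ is basic, so is the module $T$ in \textup{(3)}. The roles of $A$
and $B$ may be exchanged.
\end{theorem}

The main point is \textup{(2)}~$\Rightarrow$~\textup{(3)}. The proof in
\cite{HMZZ} first determines the poset of tilting modules of a basic
block, by Jasso reduction and central reduction
(see \cite{Jasso,HLZ}). It labels the mutations by comparison with the
Auslander algebra of a truncated polynomial ring (see \cite{IyamaZhang}).
It then finds the endomorphism algebras by induction along the weak order,
transporting $\mathcal D$-split sequences (see \cite{HuXi,LiXi}) through
derived equivalences, and finally restores the multiplicities by Morita
theory.

None of these steps is needed if one writes $T$ down. Let $\cO$ be a
coefficient algebra with radical $(\pi)$, let
$V=N_1\oplus\cdots\oplus N_s$, where $N_i$ is a nonzero direct sum of
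copies of $\cO/(\pi^{q_i})$, and let $A=\End_{\cO}(V)$. Write
$(g_1,\ldots,g_s)$ for the gap word. For $I\subseteq\{1,\ldots,s\}$, set
$g(I)=\sum_{j\in I}g_j$ and $I_{\leq i}=I\cap\{1,\ldots,i\}$, and define
$$
 X_I:=\bigoplus_{i=1}^s\bigl\{v\in N_i\bigm|\pi^{g(I_{\leq i})}v=0\bigr\}
 \subseteq V.
$$
The next theorem treats a single block, basic or not.

\begin{theorem}[Theorem~\ref{thm:primary}]\label{thm:intro-primary}
Let $w$ be a permutation of $\{1,\ldots,s\}$, put
$I_j=\{w(1),\ldots,w(j)\}$, and let $m_1,\ldots,m_s\geq1$. Then
$T=\bigoplus_jX_{I_j}^{m_j}$ is a tilting $A$-module, and
$$
 \End_A(T)\simeq
 \End_{\cO}\Bigl(\bigoplus_{j=1}^s
 \bigl(\cO/(\pi^{g_{w(1)}+\cdots+g_{w(j)}})\bigr)^{m_j}\Bigr).
$$
\end{theorem}

The proof compares two numbers. One short exact sequence shows that the
Euler characteristic of the pair $(X_I,X_J)$ is $g(I\cap J)$. Restriction
to a longest cyclic summand of $V$ shows that $\Hom_A(X_I,X_J)$ has length
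at most $\min\{g(I),g(J)\}$. For nested $I$ and $J$ the two numbers
coincide. Hence $\Ext^1_A(X_I,X_J)$ vanishes and restriction is bijective.

The closest earlier construction is that of Br\"ustle, Hille, Ringel and
R\"ohrle for the Auslander algebra of $R[x]/(x^s)$, where every gap is $1$
(see \cite{BHRR}). The idea of indexing submodules of the
projective-injective module by subsets, and of taking nested subsets to
avoid extensions, is theirs; our $X_I$ are a version of their modules
weighted by the gaps. The $X_I$ are also instances of the hyperinvariant
subspaces described in \cite{FHL}, and comparing $\Hom$ with an Euler form
is a standard way to show that $\Ext^1$ vanishes. For
\textup{(1)}~$\Rightarrow$~\textup{(2)} we use the same two invariants as
Li and Xi, the center and the Cartan form. We do not assume any result of
these papers or of \cite{HMZZ}: from tilting theory we quote only the
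general theorems of Bongartz, Happel and Rickard.

Section~\ref{sec:prelim} states those theorems and fixes notation.
Section~\ref{sec:primary} constructs the modules $X_I$ and proves
Theorem~\ref{thm:intro-primary}. Section~\ref{sec:global} deduces
Theorem~\ref{thm:intro-global}.

Throughout, algebras are finite-dimensional over $R$, and their
isomorphisms and derived equivalences are $R$-linear. Modules are
finitely generated left modules, and endomorphisms multiply by
composition. The center of $A$ is $Z(A)$, and $\Kb(A\proj)$ is the bounded
homotopy category of projective $A$-modules.

\section{Preliminaries}\label{sec:prelim}

This section contains only standard material.

\subsection{Tilting modules and derived equivalences}

\begin{definition}[{see \cite{HappelRingel}}]
An $A$-module $T$ is \emph{tilting} if $\pd_AT\leq1$, $\Ext_A^1(T,T)=0$,
and there is an exact sequence $0\to A\to T_0\to T_1\to0$ whose terms
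$T_0,T_1$ are summands of finite direct sums of copies of $T$.
\end{definition}

\begin{lemma}[{see \cite[Section~2]{Bongartz}}]\label{lem:Bongartz}
Suppose that $\pd_AT\leq1$ and $\Ext_A^1(T,T)=0$. If $T$ has as many
isomorphism classes of indecomposable summands as the regular module $A$,
then $T$ is tilting.
\end{lemma}

A \emph{tilting complex} over $A$ is an object $P$ that generates
$\Kb(A\proj)$ as a thick subcategory and satisfies $\Hom(P,P[i])=0$ for
all $i\neq0$.

\begin{theorem}[{see \cite{Happel}, \cite[Theorem~6.4 and
Proposition~9.2]{Rickard} and \cite{Rickard91}}]\label{thm:derived}
Let $A$ and $B$ be algebras.
\begin{enumerate}
\item If $T$ is a tilting $A$-module, then $\End_A(T)^{\op}$ is derived
equivalent to $A$.
\item $A$ and $B$ are derived equivalent if and only if
$B\simeq\End(P)^{\op}$ for a tilting complex $P$ over $A$. In that case
$Z(A)\simeq Z(B)$, and $\Kb(A\proj)$ and $\Kb(B\proj)$ are equivalent as
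$R$-linear triangulated categories.
\end{enumerate}
\end{theorem}

\subsection{Primary blocks and gap words}

Let $\cO=R[x]/(f^r)$, with $f$ monic irreducible and $r\geq1$, and let
$\pi$ be the class of $f$. We call $\cO$ a \emph{coefficient algebra} and
write $\ell$ for length over $\cO$. Set $M(a)=\cO/(\pi^a)$ for
$0\leq a\leq r$, and set $\soc^aN=\{v\in N\mid\pi^av=0\}$ for an
$\cO$-module $N$. Then
\begin{equation}\label{eq:cyclic}
 \soc^aM(q)=\pi^{q-a}M(q)\simeq M(a)\qquad(0\leq a\leq q\leq r).
\end{equation}
In particular, $\ell(M(a))=a$ and
$\ell(\Hom_{\cO}(M(a),M(b)))=\min\{a,b\}$.

Every faithful $\cO$-module has a decomposition
\begin{equation}\label{eq:V}
 V=N_1\oplus\cdots\oplus N_s,\qquad N_i=M(q_i)^{n_i},\qquad
 0=q_0<q_1<\cdots<q_s=r,
\end{equation}
with all $n_i\geq1$. Its \emph{gap word} is $(g_1,\ldots,g_s)$, where
$g_i=q_i-q_{i-1}$. The gap word depends only on the lengths of the
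indecomposable summands of $V$, so it is unchanged when scalars are
transported along an isomorphism of coefficient algebras.

For $c\in M_n(R)$, let $\Irr(c)$ consist of the monic irreducible
polynomials dividing the minimal polynomial of $c$. Let $x$ act on $R^n$
through $c$. For $f\in\Irr(c)$, denote the $f$-primary component by
$V_c(f)$, and the quotient of $R[x]$ by its annihilator by $\cO_c(f)$.
Then $V_c(f)$ is a faithful module over the coefficient algebra
$\cO_c(f)$, and
\begin{equation}\label{eq:blocks}
 S_n(c,R)\simeq\prod_{f\in\Irr(c)}\End_{\cO_c(f)}\bigl(V_c(f)\bigr).
\end{equation}

\begin{definition}[{see \cite[Definition~3.1(2)]{LiXi}}]
Two matrices $c$ and $d$ are \emph{$D$-equivalent} if, for some bijection
$\sigma:\Irr(c)\to\Irr(d)$ and all $f\in\Irr(c)$, the algebras $\cO_c(f)$
and $\cO_d(\sigma f)$ are isomorphic and the gap word of $V_d(\sigma f)$
is a permutation of that of $V_c(f)$.
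\end{definition}

\section{Explicit realization for a primary block}\label{sec:primary}

In this section we prove Theorem~\ref{thm:intro-primary}. Fix $\cO$ and
$V$ as in \eqref{eq:V}, and put $A=\End_{\cO}(V)$, so that $V$ is a left
$A$-module. Since $\cO$ acts through the center of $A$, all $\Hom$ and
$\Ext$ groups of $A$-modules are $\cO$-modules. Let $e_i\in A$ be the
projection onto the first copy of $M(q_i)$ in $N_i$, and put $e_0=0$. The
modules $Ae_i\simeq\Hom_{\cO}(M(q_i),V)$, $1\leq i\leq s$, represent the
indecomposable projective $A$-modules without repetition.

\subsection{Submodules indexed by subsets}

For $I\subseteq\{1,\ldots,s\}$, recall that $g(I)=\sum_{j\in I}g_j$ and
$I_{\leq i}=I\cap\{1,\ldots,i\}$, and that
$$
 X_I=\bigoplus_{i=1}^s\soc^{g(I_{\leq i})}N_i\subseteq V.
$$
Since $g(I_{\leq i})\leq q_i$, formula \eqref{eq:cyclic} gives
\begin{equation}\label{eq:components}
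 e_iX_I\simeq M\bigl(g(I_{\leq i})\bigr)\qquad(0\leq i\leq s).
\end{equation}

\begin{lemma}\label{lem:submodules}
The following statements hold.
\begin{enumerate}
\item Each $X_I$ is an $A$-submodule of $V$.
\item $X_{\{1,\ldots,j\}}\simeq Ae_j$ for $0\leq j\leq s$.
\item If $j=\max I$ and $I'=I\setminus\{j\}$, then there is an exact
sequence of $A$-modules
\begin{equation}\label{eq:sequence}
 0\longrightarrow X_{I'}\longrightarrow X_I
 \xrightarrow{\ \pi^{g(I')}\ }X_{\{j\}}\longrightarrow0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $a_i=g(I_{\leq i})$ and $b_i=q_i-a_i$. Both sequences are weakly
increasing, because $b_i$ is the sum of the $g_j$ with $j\leq i$ and
$j\notin I$. By \eqref{eq:cyclic}, the $i$th component of $X_I$ is
$\soc^{a_i}N_i=\pi^{b_i}N_i$. A homomorphism $N_i\to N_k$ sends
$\soc^{a_i}N_i$ into $\soc^{a_k}N_k$ if $i\leq k$, and sends
$\pi^{b_i}N_i$ into $\pi^{b_k}N_k$ if $i\geq k$. Thus $A$ preserves $X_I$.

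(2) Here $a_i=\min\{q_i,q_j\}$, so
$X_{\{1,\ldots,j\}}=\soc^{q_j}V\simeq\Hom_{\cO}(M(q_j),V)\simeq Ae_j$.

(3) Put $a=g(I')$. The inclusion and multiplication by $\pi^a$ are
$A$-linear, and we check the sequence in each $N_i$. For $i<j$, the
components of $X_{I'}$ and $X_I$ are equal and are killed by $\pi^a$,
while that of $X_{\{j\}}$ is zero. For $i\geq j$, the sequence is
$$
 0\longrightarrow\soc^aN_i\longrightarrow\soc^{a+g_j}N_i
 \xrightarrow{\ \pi^a\ }\soc^{g_j}N_i\longrightarrow0.
$$
It is exact by \eqref{eq:cyclic}, since $a+g_j\leq q_j\leq q_i$.
\end{proof}

\subsection{The length count}

Write $e=e_s$. By \eqref{eq:components}, one has $eX_I\simeq M(g(I))$.

\begin{proposition}\label{prop:count}
Let $I,J\subseteq\{1,\ldots,s\}$.
\begin{enumerate}
\item One has $\pd_AX_I\leq1$ and
\begin{equation}\label{eq:Euler}
 \ell\bigl(\Hom_A(X_I,X_J)\bigr)-\ell\bigl(\Ext_A^1(X_I,X_J)\bigr)
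 =g(I\cap J).
\end{equation}
\item If $I\subseteq J$ or $J\subseteq I$, then $\Ext_A^1(X_I,X_J)=0$, and
the restriction map
$$
 \rho:\Hom_A(X_I,X_J)\longrightarrow\Hom_{\cO}(eX_I,eX_J)
$$
is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For the subset $\{1,\ldots,j\}$, the sequence \eqref{eq:sequence} is a
projective resolution
\begin{equation}\label{eq:resolution}
 0\longrightarrow Ae_{j-1}\longrightarrow Ae_j\longrightarrow X_{\{j\}}
 \longrightarrow0.
\end{equation}
Hence $\pd_AX_{\{j\}}\leq1$. Applying $\Hom_A(-,X_J)$ and using
\eqref{eq:components}, we find that the left side of \eqref{eq:Euler} for
$I=\{j\}$ is
$$
 \ell(e_jX_J)-\ell(e_{j-1}X_J)=g(J_{\leq j})-g(J_{\leq j-1})
 =g(\{j\}\cap J).
$$
The general case follows from \eqref{eq:sequence} by induction on $|I|$,
starting with $X_\emptyset=0$. Indeed, modules of projective dimension at
most one are closed under extensions, and the left side of
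\eqref{eq:Euler} is additive on short exact sequences of such modules in
the first argument.

(2) We first show that $\rho$ is injective. Suppose that
$\varphi:X_I\to X_J$ vanishes on $eX_I$ and that $\varphi(u)\neq0$. Then
$\varphi(u)$ has a nonzero component in one of the cyclic summands of $V$.
This summand embeds in $eV=M(q_s)$, so $e\alpha\varphi(u)\neq0$ for some
$\alpha\in A$. But $e\alpha\varphi(u)=\varphi(e\alpha u)=0$, a
contradiction.

The target of $\rho$ has length $\min\{g(I),g(J)\}$, which equals
$g(I\cap J)$ because $I$ and $J$ are nested. Therefore \eqref{eq:Euler}
gives
$$
 g(I\cap J)+\ell\bigl(\Ext_A^1(X_I,X_J)\bigr)
 =\ell\bigl(\Hom_A(X_I,X_J)\bigr)\leq g(I\cap J).
$$
So $\Ext_A^1(X_I,X_J)=0$, and $\rho$ is an injection between modules of
the same length.
\end{proof}

\subsection{The tilting module}

\begin{theorem}\label{thm:primary}
Let $w$ be a permutation of $\{1,\ldots,s\}$, and put
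$I_j=\{w(1),\ldots,w(j)\}$. Let $W$ be any faithful $\cO$-module with gap
word $(g_{w(1)},\ldots,g_{w(s)})$, that is,
$W\simeq\bigoplus_{j=1}^sM(g(I_j))^{m_j}$ with all $m_j\geq1$. Then
$$
 T:=\bigoplus_{j=1}^sX_{I_j}^{m_j}
$$
is a tilting $A$-module with $\End_A(T)\simeq\End_{\cO}(W)$.
\end{theorem}

\begin{proof}
The sets $I_j$ form a chain. By Proposition~\ref{prop:count}, one has
$\pd_AT\leq1$ and $\Ext_A^1(T,T)=0$, and restriction is an algebra
isomorphism $\End_A(T)\to\End_{\cO}(eT)$. Moreover, $eT\simeq W$.

By the same proposition, $\End_A(X_{I_j})\simeq\cO/(\pi^{g(I_j)})$. These
$s$ algebras are local and have distinct dimensions. Hence the $X_{I_j}$
are indecomposable and pairwise nonisomorphic, and $T$ is tilting by
Lemma~\ref{lem:Bongartz}.
\end{proof}

\section{Realization for arbitrary centralizer matrix algebras}
\label{sec:global}

We now prove Theorem~\ref{thm:intro-global}. The necessity of
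$D$-equivalence comes from reading \eqref{eq:Euler} in the Grothendieck
group.

\begin{lemma}\label{lem:invariants}
Let $A=\End_{\cO}(V)$ be as in Section~\ref{sec:primary}. Then
$Z(A)\simeq\cO$. Among algebras of this form, the derived equivalence
class of $A$ determines $\cO$ up to isomorphism and the gap word of $V$ up
to permutation.
\end{lemma}

\begin{proof}
An $A$-endomorphism of $V$ is $\cO$-linear, so $Z(A)=\End_A(V)$. Since
$V=X_{\{1,\ldots,s\}}$, Proposition~\ref{prop:count}(2) gives
$Z(A)\simeq\End_{\cO}(eV)\simeq\cO$. By Theorem~\ref{thm:derived}(2), the
derived equivalence class therefore determines $\cO$, and with it
$\kappa:=\dim_R\cO/(\pi)$. It also determines, up to isometry, the
Grothendieck group of $\Kb(A\proj)$ with its Euler form
$$
 \langle P,Q\rangle=\sum_i(-1)^i\dim_R\Hom(P,Q[i]).
$$
This group is free on the classes $[Ae_j]$, so the elements
$\delta_j=[Ae_j]-[Ae_{j-1}]$, $1\leq j\leq s$, form a basis. By
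\eqref{eq:resolution}, $\delta_j$ is the class of $X_{\{j\}}$. Thus
\eqref{eq:Euler} yields
$$
 \langle y,y\rangle=\kappa\sum_jg_jy_j^2
 \qquad\text{for }y=\sum_jy_j\delta_j.
$$
For $t\geq1$, it follows that the elements $y$ with
$\langle y,y\rangle\leq\kappa t$ generate the subgroup
$\bigoplus_{g_j\leq t}\mathbb Z\delta_j$. Its rank is the number of gaps
that are at most $t$. These ranks determine the gap word up to
permutation.
\end{proof}

\begin{theorem}\label{thm:global}
For $A=S_n(c,R)$ and $B=S_m(d,R)$, the three conditions below are
equivalent.
\begin{enumerate}
\item There is an $R$-linear derived equivalence between $A$ and $B$.
\item The matrices $c$ and $d$ are $D$-equivalent.
\item $B\simeq\End_A(T)^{\op}$ for some tilting left $A$-module $T$.
\end{enumerate}
When $B$ is basic, so is the module $T$ in \textup{(3)}. The roles of $A$
and $B$ may be exchanged.
\end{theorem}

\begin{proof}
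Write $A\simeq\prod_{f\in\Irr(c)}A_f$ and
$B\simeq\prod_{h\in\Irr(d)}B_h$ as in \eqref{eq:blocks}.

\smallskip
\noindent\textup{(1)}~$\Rightarrow$~\textup{(2)}.\quad
Choose a tilting complex $P$ over $A$ with $\End(P)^{\op}\simeq B$. It is
a direct sum of tilting complexes $P_f$ over the factors $A_f$. Hence
$B\simeq\prod_fC_f$, where $C_f=\End(P_f)^{\op}$ is derived equivalent to
$A_f$. By Lemma~\ref{lem:invariants} and Theorem~\ref{thm:derived}(2), all
the $B_h$ and $C_f$ have local centers, so both products are block
decompositions of $B$. Thus $C_f\simeq B_{\sigma f}$ for a bijection
$\sigma:\Irr(c)\to\Irr(d)$. Applying Lemma~\ref{lem:invariants} to $A_f$
and $B_{\sigma f}$ gives \textup{(2)}.

\smallskip
\noindent\textup{(2)}~$\Rightarrow$~\textup{(3)}.\quad
For each $f$, view $V_d(\sigma f)$ as an $\cO_c(f)$-module through an
isomorphism $\cO_c(f)\simeq\cO_d(\sigma f)$. It is faithful, its
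endomorphism algebra is $B_{\sigma f}$, and its gap word is a permutation
of that of $V_c(f)$. Theorem~\ref{thm:primary} provides a tilting
$A_f$-module $T_f$ with $\End_{A_f}(T_f)\simeq B_{\sigma f}$. Then
$T=\bigoplus_fT_f$ is a tilting $A$-module with $\End_A(T)\simeq B$.
Finally, $B^{\op}\simeq B$: transposition identifies $B^{\op}$ with
$S_m(d^{\mathsf T},R)$, and $d^{\mathsf T}$ is similar to $d$.

\smallskip
\noindent\textup{(3)}~$\Rightarrow$~\textup{(1)}.\quad
This is Theorem~\ref{thm:derived}(1).

\smallskip
A module is basic exactly when its endomorphism algebra is basic, and
condition \textup{(1)} is symmetric in $A$ and $B$. This gives the last
two assertions.
\end{proof}

The following example shows the construction in terms of matrices.

\begin{example}
Write $J_a$ for the nilpotent Jordan block of size $a$. The matrices
$c=J_1\oplus J_3\oplus J_6$ and $d=J_3\oplus J_4\oplus J_6$ have gap words
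$(1,2,3)$ and $(3,1,2)$. The chain $\{3\}\subset\{1,3\}\subset\{1,2,3\}$
gives three subspaces of $R^{10}=R\oplus R^3\oplus R^6$:
$$
 X_{\{3\}}=0\oplus0\oplus\ker J_6^3,\qquad
 X_{\{1,3\}}=R\oplus\ker J_3\oplus\ker J_6^4,\qquad
 X_{\{1,2,3\}}=R^{10}.
$$
Their direct sum $T$ is a tilting $S_{10}(c,R)$-module. The matrix $c$
acts on their last components as $J_3$, $J_4$ and $J_6$, so the
endomorphism algebra of $T$ is $S_{13}(d,R)$.
\end{example}

We close by comparing our modules with the classification in \cite{HMZZ},
which we have neither used nor reproved.

\begin{remark}
By \eqref{eq:components}, the isomorphism class of $X_I$ determines $I$.
Taking all $m_j=1$ in Theorem~\ref{thm:primary} therefore produces $s!$
pairwise nonisomorphic basic tilting modules. A primary block with $s$
gaps has exactly $s!$ basic tilting modules
(see \cite[Theorem~1.2]{HMZZ}). Consequently, the modules obtained there
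by iterated mutation are precisely the modules
$X_{I_1}\oplus\cdots\oplus X_{I_s}$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Bongartz}
K.~Bongartz, Tilted algebras, in: \emph{Representations of Algebras
(Puebla, 1980)}, Lecture Notes in Math. 903, Springer, 1981, 26--38.

\bibitem{BHRR}
T.~Br\"ustle, L.~Hille, C.~M.~Ringel and G.~R\"ohrle, The
$\Delta$-filtered modules without self-extensions for the Auslander
algebra of $k[T]/\langle T^n\rangle$, \emph{Algebr. Represent. Theory} 2
(1999), 295--312.

\bibitem{FHL}
P.~A.~Fillmore, D.~A.~Herrero and W.~E.~Longstaff, The hyperinvariant
subspace lattice of a linear transformation, \emph{Linear Algebra Appl.}
17 (1977), 125--132.

\bibitem{Happel}
D.~Happel, On the derived category of a finite-dimensional algebra,
\emph{Comment. Math. Helv.} 62 (1987), 339--389.

\bibitem{HappelRingel}
D.~Happel and C.~M.~Ringel, Tilted algebras, \emph{Trans. Amer. Math.
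Soc.} 274 (1982), 399--443.

\bibitem{HLZ}
J.~Hu, Y.-Z.~Liu and T.~Zhao, Support $\tau$-tilting posets and Hochschild
reconstruction for centralizer matrix algebras, arXiv:2608.15460, 2026.

\bibitem{HMZZ}
J.~Hu, X.~Ma, J.~Zhang and T.~Zhao, Tilting realizations of
derived-equivalent centralizer matrix algebras, arXiv:2608.21922, 2026.

\bibitem{HuXi}
W.~Hu and C.~C.~Xi, $\mathcal D$-split sequences and derived equivalences,
\emph{Adv. Math.} 227 (2011), 292--318.

\bibitem{IyamaZhang}
O.~Iyama and X.~Zhang, Classifying $\tau$-tilting modules over the
Auslander algebra of $K[x]/(x^n)$, \emph{J. Math. Soc. Japan} 72 (2020),
731--764.

\bibitem{Jasso}
G.~Jasso, Reduction of $\tau$-tilting modules and torsion pairs,
\emph{Int. Math. Res. Not.} (2015), 7190--7237.

\bibitem{LiXi}
X.~G.~Li and C.~C.~Xi, Derived equivalences, new matrix equivalences, and
homological conjectures, arXiv:2509.26353, 2025; see also arXiv:2312.08794.

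\bibitem{Rickard}
J.~Rickard, Morita theory for derived categories, \emph{J. London Math.
Soc.} (2) 39 (1989), 436--456.

\bibitem{Rickard91}
J.~Rickard, Derived equivalences as derived functors, \emph{J. London
Math. Soc.} (2) 43 (1991), 37--48.

\end{thebibliography}

\end{document}
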